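\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}

\title{Profinite rigidity of Coxeter groups via reflection representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hughes, M\"oller, and Varghese that,
amongst Coxeter groups, eight families are profinitely rigid and five more are
almost profinitely rigid. In place of the five families we show, by linear
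algebra over finite fields, that every Coxeter group is almost profinitely rigid
amongst Coxeter groups. Most of the rigid families are then recognised from
their dihedral quotients, and the simplicial reflection groups from their Tits
representations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}
A \emph{Coxeter graph} is a finite simplicial graph $\Gamma$ in which each edge
$\{s,t\}$ carries an integer label $m_{st}\geq2$. It defines the Coxeter group
\[
W_\Gamma=\langle V(\Gamma)\mid s^2\text{ for each vertex }s,\
(st)^{m_{st}}\text{ for each edge }\{s,t\}\rangle
\]
of \emph{rank} $|V(\Gamma)|$. Different graphs can define the same group, and the
problem of deciding when they do was settled only recently, by Fioravanti
\cite{Fio}. Here we ask how much of $W_\Gamma$ is visible in its finite quotients.
We call $W_\Gamma$ \emph{profinitely rigid amongst Coxeter groups}, or just
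\emph{rigid}, if every Coxeter group with the same profinite completion is
isomorphic to it. We call it \emph{almost rigid} if such groups fall into
finitely many isomorphism classes. The closest earlier results are these.
\begin{enumerate}
\item Right-angled Coxeter groups were distinguished from one another by
Kropholler and Wilkes \cite{KW}, and from all Coxeter groups by Corson, Hughes,
M\"oller, and Varghese \cite{CHMV1}.
\item Coxeter groups of rank at most $3$ were distinguished from one another by
Santos Rego and Schwer \cite{SRS}.
\item Affine Coxeter groups are determined by their finite quotients even amongst
finitely generated residually finite groups \cite{CHMV2}; see also \cite{PS}.
\item Hughes, M\"oller, and Varghese \cite{HMV} proved Theorem~\ref{thmA} below.
They also reduced the almost rigidity of all Coxeter groups to the one-ended
case.
\end{enumerate}

\subsection*{Rigidity}
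Our purpose is to give a simpler proof of \cite[Theorem~A]{HMV}. We keep its
numbering. A Coxeter graph is \emph{odd} if all its labels are odd.

\begin{thmx}[Hughes--M\"oller--Varghese]\label{thmA}
The group $W_\Gamma$ is rigid in each of these cases:
\begin{enumerate}[label=(1\alph*)]
\item it is the reflection group of a regular hyperbolic polygon;
\item it is the reflection group of a compact hyperbolic simplex;
\item it is virtually abelian;
\item $\Gamma$ is an odd forest;
\item every label of $\Gamma$ is a multiple of $4$;
\item $\Gamma$ is complete, with constant label $m\notin\{6,10,14,\dots\}$;
\item $\Gamma$ has at most three vertices;
\item $\Gamma$ has four vertices and constant label $m\notin\{6,10,14,\dots\}$.
\end{enumerate}
It is almost rigid in each of these cases:
\begin{enumerate}[label=(2\alph*)]
\item it is Gromov-hyperbolic and every clique generates a finite group;
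\item it is virtually a surface group;
\item it is Gromov-hyperbolic and $\Gamma$ is odd;
\item $\Gamma$ is odd;
\item every label of $\Gamma$ is at least $4$.
\end{enumerate}
\end{thmx}

The hypotheses in the second list turn out to be unnecessary.

\begin{thmx}\label{thmB}
Every Coxeter group is almost rigid.
\end{thmx}

\subsection*{Methods}
The proof in \cite{HMV} starts from the goodness of all Coxeter groups in the sense
of Serre, deduced there from \cite{Gen}. It also draws on profinite Bass--Serre
theory, surface subgroups, virtual Betti numbers, the results (1) and (3) above,
and machine data on finite Coxeter groups. Our main tool is the observation that,
when the generators act as reflections, the dimension of the space of cocycles
counts them (Lemma~\ref{count}).

For Theorem~\ref{thmB}, double covers coming from Clifford algebras lead to a
reflection representation of bounded dimension, and this bounds the rank.
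B\'ezout's theorem then bounds the labels. Such covers are classical for finite
reflection groups \cite{Mor}. The nearest precedent for our use of them is the
treatment of odd groups in \cite{HMV} by means of Howlett's formula for the Schur
multiplier \cite{How}. Moving linear representations across an isomorphism of
profinite completions is a familiar technique; see \cite{BMRS}.

Deep results enter only in Section~\ref{sec:hyp}, which treats simplices and groups
of rank three. There we follow \cite{HMV} in applying theorems of
Wilton--Zalesskii and Boggi--Zalesskii to Gromov-hyperbolic Coxeter groups, and we
shorten the argument that comes after. No result of \cite{HMV} is assumed.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains three basic lemmas. In Section~\ref{sec:almost}
we prove Theorem~\ref{thmB}. In Section~\ref{sec:special} we treat even, odd, and
virtually abelian groups. In Section~\ref{sec:hyp} we treat the remaining families
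and assemble the proof of Theorem~\ref{thmA}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter groups and their completions}
We refer to \cite{Dav,Hum} for standard facts on Coxeter groups. A \emph{special
subgroup} is one generated by a set of vertices. The \emph{odd components} of a
Coxeter graph are the components left when the edges with even labels are deleted.
Vertices in one odd component are conjugate, and the abelianisation is the
$\FF_2$-vector space with the odd components as a basis. We write
$D_n=\Z/n\rtimes\{\pm1\}$ for the dihedral group of order $2n$.

\emph{Throughout, $\Gamma$ and $\Omega$ are Coxeter graphs with
$\widehat{W_\Gamma}\cong\widehat{W_\Omega}$, and we identify both completions with
one group $G$.} Coxeter groups are residually finite, so $W_\Gamma$ and $W_\Omega$
are dense subgroups of $G$. A homomorphism from either to a finite group extends
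uniquely to a continuous one on $G$, and so determines a homomorphism from the
other with the same image. In particular the two groups have the same finite
modules $M$. They also have the same group of cocycles $Z^1(G,M)$, since a cocycle
is a homomorphism to $M\rtimes\Aut(M)$ lifting the action.

The following standard fact lets us settle for an epimorphism.

\begin{lemma}\label{hopf}
If there is an epimorphism $W_\Omega\to W_\Gamma$, then $W_\Omega\cong W_\Gamma$.
\end{lemma}
\begin{proof}
For each finite group $P$, the induced map $\Hom(W_\Gamma,P)\to\Hom(W_\Omega,P)$ is
an injection between finite sets of equal size. So the kernel dies in every finite
quotient of $W_\Omega$, and is trivial.
\end{proof}

\subsection{Reflections}
An \emph{$N$-field} is a finite field $k$ with $|k|\equiv1\pmod{2N}$. These exist
with $|k|$ arbitrarily large. In an $N$-field we fix an element $\eta_n$ of order
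$2n$ for each $n$ dividing $N$.

Over any field of characteristic not $2$, a \emph{reflection} with \emph{root}
$\alpha$ is a linear map $x\mapsto x-f(x)\alpha$, where $f(\alpha)=2$.

\begin{lemma}\label{pair}
Let $s(x)=x-f(x)\alpha$ and $t(x)=x-g(x)\beta$ be reflections. If
$f(\beta)=g(\alpha)=0$, then $st$ has order $2$. If
$f(\beta)g(\alpha)=(\eta+\eta^{-1})^2$ with $\eta^4\neq1$, then $st$ has the same
order as $\eta^2$.
\end{lemma}
\begin{proof}
As $f(\beta)g(\alpha)\neq4$, the space is the direct sum of $\ker f\cap\ker g$ and
the plane spanned by $\alpha,\beta$. On this plane $st$ is $-1$ in the first case,
and has the distinct eigenvalues $\eta^{\pm2}$ in the second.
\end{proof}

\begin{lemma}\label{count}
Let $\Delta$ be a Coxeter graph, and let $W_\Delta$ act on a finite vector space $M$
whose characteristic is odd and divides no label. Suppose each vertex acts trivially
or as a reflection. Keep the vertices that act as reflections, and the edges whose
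two ends act as the same reflection. Then $\dim Z^1(W_\Delta,M)$ is the number of
components of the resulting graph.
\end{lemma}
\begin{proof}
A function $z\colon V(\Delta)\to M$ extends to a cocycle if and only if it does so
on the subgroup generated by each vertex and each edge. These subgroups have
invertible order, so their cocycles are the coboundaries $w\mapsto wx-x$. The
condition at a vertex $s$ is therefore $z(s)\in(s-1)M$, which is zero or a line.

An edge with an end acting trivially imposes nothing more. An edge $\{s,t\}$ whose
ends act identically imposes $z(s)=z(t)$. Finally, suppose $s$ and $t$ act as
distinct reflections. Their fixed hyperplanes differ, since otherwise $st$ would be
a non-trivial unipotent of order dividing $m_{st}$. So $sx-x$ and $tx-x$ can be
prescribed independently, and the edge imposes nothing more.
\end{proof}

\section{Almost rigidity}\label{sec:almost}
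In this section we bound first the rank and then the labels of $\Omega$ in terms
of $\Gamma$.

\subsection{Double covers}
Call a finite quotient $Q$ of $G$ \emph{adequate} if inflation
$H^2(Q;\FF_2)\to H^2(G;\FF_2)$ is onto. An extension of $G$ by $\{\pm1\}$ that splits
over $W_\Gamma$ splits over $G$, by continuity. So $H^2(G;\FF_2)$ embeds in the
finite group $H^2(W_\Gamma;\FF_2)$; compare \cite[I.2.6]{Ser}. Each of its classes is
inflated from some finite quotient, so an adequate quotient exists. It can be chosen
knowing only $\Gamma$.

\begin{lemma}\label{spin}
Let $Q$ be adequate. The edges of $\Omega$ whose two ends have the same image in $Q$
have odd labels and form a forest.
\end{lemma}
\begin{proof}
Give each edge of $\Omega$ a sign $\varepsilon_{st}$, equal to $-1$ if $m_{st}$ is
even and arbitrary otherwise. Work over an $N$-field, where every label of $\Omega$
divides $N$. Put $\zeta_{st}=-\varepsilon_{st}\eta_{m_{st}}$, so that
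$\zeta_{st}\neq\pm1$ and $\zeta_{st}^{m_{st}}=\varepsilon_{st}$. Let $R$ be the
Clifford algebra with generators $e_s$ for $s\in V(\Omega)$ and relations
\[
e_s^2=1,\qquad e_se_t+e_te_s=
\begin{cases}\zeta_{st}+\zeta_{st}^{-1}&\text{if $\{s,t\}$ is an edge,}\\
0&\text{for all other $s\neq t$.}\end{cases}
\]
It has dimension $2^{|V(\Omega)|}$, so it is a finite ring in which $1\neq-1$. For
an edge $\{s,t\}$, the element $y=e_se_t$ satisfies
$(y-\zeta_{st})(y-\zeta_{st}^{-1})=0$. The two roots are distinct, so
$y^{m_{st}}=\varepsilon_{st}$.

Thus $s\mapsto\pm e_s$ defines a homomorphism $G\to R^\times/\{\pm1\}$. Pulling back
$R^\times$ gives a central extension of $G$ by $\{\pm1\}$, and by adequacy this is
also the pullback of a central extension $\widetilde Q$ of $Q$. Hence the images of
the vertices in $Q$ have lifts $\tilde s\in\widetilde Q$ with $\tilde s^2=1$ and
$(\tilde s\tilde t)^{m_{st}}=\varepsilon_{st}$.

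Fix a set-theoretic section $Q\to\widetilde Q$, and let $\sigma_s=\pm1$ be the factor
by which $\tilde s$ differs from it. If the ends of an edge $\{s,t\}$ have the same
image in $Q$, then $\tilde s\tilde t=\tilde s^{-1}\tilde t=\sigma_s\sigma_t$, so
\[\varepsilon_{st}=(\sigma_s\sigma_t)^{m_{st}}.\]
This is impossible if $m_{st}$ is even. It follows that the product of the
$\varepsilon_{st}$ around any cycle of such edges is $1$. The signs on edges with odd
labels were arbitrary, so there is no such cycle.
\end{proof}

\subsection{Bounding the rank}

\begin{prop}\label{rank}
If $Q$ is adequate, then $|V(\Omega)|\leq3\,|Q|\,|V(\Gamma)|$.
\end{prop}
\begin{proof}
Work over an $N$-field, where $|Q|$ and every label of $\Omega$ divide $N$. Put
$b_n=-\eta_n-\eta_n^{-1}$. Then $b_1=2$, $b_2=0$, and $b_n\neq2$ for $n>1$. Let $M$
have a basis consisting of vectors $e_g,u_g,v_g$ for $g\in Q$. Give it the symmetric
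bilinear form with
\[(e_g,e_h)=b_{\mathrm{ord}(gh^{-1})},\qquad(u_g,v_g)=1,\]
and all other products of basis vectors zero.

Write $\bar s$ for the image in $Q$ of a vertex $s$ of $\Omega$. Regard the forest of
Lemma~\ref{spin} as containing every vertex. Working outwards along each of its
trees, choose $w_s\in\{u_{\bar s},v_{\bar s}\}$ and scalars $\lambda_s\neq0$ so that
$w_s\neq w_t$ and $\lambda_s\lambda_t=b_{m_{st}}-2$ for every edge of the forest. Put
$\alpha_s=e_{\bar s}+\lambda_sw_s$.

We have $(\alpha_s,\alpha_s)=2$. For each edge $\{s,t\}$ of $\Omega$ we have
$(\alpha_s,\alpha_t)=b_n$, where $n=m_{st}$ if $\bar s=\bar t$ and
$n=\mathrm{ord}(\bar s\bar t)$ otherwise. In both cases $n>1$ and $n$ divides
$m_{st}$. By Lemma~\ref{pair}, the reflections $x\mapsto x-(x,\alpha_s)\alpha_s$
define an action of $W_\Omega$ on $M$ in which adjacent vertices act differently. So
$\dim Z^1(G,M)=|V(\Omega)|$ by Lemma~\ref{count}. But a cocycle is determined by its
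values on $V(\Gamma)$, so this dimension is at most $|V(\Gamma)|\dim M$.
\end{proof}

\subsection{Bounding the labels}
The idea is that a large label gives the representation variety many smooth
components, and that these can be counted over finite fields.

\begin{prop}\label{labels}
The labels of $\Omega$ are bounded in terms of $\Gamma$ and $r=|V(\Omega)|$.
\end{prop}
\begin{proof}
Let $k$ be an $N$-field with $q$ elements, where every label of $\Omega$ divides $N$,
and let $k[\epsilon]=k[X]/(X^2)$. For $\rho\colon G\to\GL_r(k)$, let $\lambda(\rho)$
be the number of lifts of $\rho$ to $\GL_r(k[\epsilon])$. We estimate
\[\mu(k)=\sum_\rho\frac1{\lambda(\rho)}\]
from above using $\Gamma$ and from below using $\Omega$.

The homomorphisms $W_\Gamma\to\GL_r(k)$ are the solutions of $F$ polynomial equations
of degree at most $D$ in $L$ unknowns, where $F,D,L$ depend only on $\Gamma$ and $r$.
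If the Jacobian matrix at $\rho$ has rank $i$, then $\lambda(\rho)=q^{L-i}$ and some
$i\times i$ minor is non-zero at $\rho$. Fix such a minor, and fix the values of the
other $L-i$ unknowns. Then $\rho$ is a non-singular, hence isolated, solution of $i$
equations in $i$ unknowns. By B\'ezout's theorem there are at most $D^i$ isolated
solutions \cite[Example~12.3.1]{Ful}. So each minor contributes at most $D^L$ to the
sum, and
\[\mu(k)\leq2^{F+L}D^L.\]

Now fix an edge $e$ of $\Omega$ with label $m\geq3$, and an integer $1\leq j<m/2$.
Consider a basis $(\alpha_s)_{s\in V(\Omega)}$ of $k^r$ together with a matrix
$(a_{st})$ such that
\begin{itemize}
\item $a_{ss}=2$ for all $s$, and $a_{st}=a_{ts}=0$ on edges labelled $2$;
\item $a_{st}a_{ts}=(\eta+\eta^{-1})^2$ on the other edges, where $\eta=\eta_m^j$ on
$e$ and $\eta=\eta_{m_{st}}$ elsewhere.
\end{itemize}
Define $f_s$ by $f_s(\alpha_t)=a_{st}$. By Lemma~\ref{pair}, the reflections
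$x\mapsto x-f_s(x)\alpha_s$ define a representation $\rho$ of $W_\Omega$. It determines
the data up to rescaling each $\alpha_s$, and in particular it determines $j$. Suppose
$\Omega$ has $a$ edges with label at least $3$, and $b$ non-adjacent pairs of vertices.
Then each $j$ gives
\[|\GL_r(k)|\,(q-1)^{a-r}q^{2b}=(1+o(1))\,q^d\]
representations as $q\to\infty$, where $d=r^2-r+a+2b$.

On the subgroup generated by a vertex or an edge, any lift of $\rho$ is conjugate to
$\rho$, because that subgroup has invertible order. So every lift comes from data over
$k[\epsilon]$ which lift the given data and satisfy the same equations. There are
$q^{r^2+a+2b}$ such data, and rescaling shows that each lift comes from $q^r$ of them.
Thus $\lambda(\rho)\leq q^d$. Summing over $j$ and letting $q\to\infty$ gives
$\lfloor(m-1)/2\rfloor\leq2^{F+L}D^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
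Given $\Gamma$, Propositions~\ref{rank} and~\ref{labels} leave finitely many
possibilities for $\Omega$.
\end{proof}

\section{Even, odd, and virtually abelian groups}\label{sec:special}
In the first two parts of this section we use dihedral quotients to find an
epimorphism $W_\Omega\to W_\Gamma$.

\subsection{Even Coxeter groups}
For a Coxeter graph $\Delta$, let $\Delta_2$ consist of all its vertices and those
edges whose label is $2$ modulo $4$. Case (i) below is due to \cite{CHMV1}, and
recovering a graph from the intersections of its maximal cliques is in the spirit of
\cite{Rad,CHMV1}.

\begin{prop}\label{even}
Suppose all labels of $\Gamma$ are even. Then $W_\Gamma$ is rigid if
\begin{enumerate}[label=(\roman*)]
\item all labels equal $2$, or
\item each vertex is an intersection of maximal cliques of $\Gamma_2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Lambda$ be the graph whose vertices are the odd components of $\Omega$. Join two
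of them if some edge of $\Omega$ does, and use the greatest common divisor of the
labels of all such edges as the label. The labels of $\Lambda$ are even. There is a
natural epimorphism $W_\Omega\to W_\Lambda$, through which every homomorphism to a
finite $2$-group factors. Both $V(\Gamma)$ and $V(\Lambda)$ are bases of $G^{\ab}$.

Call $x\in G^{\ab}$ \emph{tame} if no epimorphism $G\to D_4$ sends $x$ to the class in
$D_4^{\ab}$ consisting of the two elements of order $4$. For
$\Delta\in\{\Gamma,\Lambda\}$, we claim that $x$ is tame exactly when its support in
$V(\Delta)$ is a clique of $\Delta_2$. The vertices of such a clique commute in any
$2$-group quotient, so their product has order at most $2$ there. If instead the
support contains $s,t$ not adjacent in $\Delta_2$, then sending $s,t$ to the standard
generators of $D_4$ and all other vertices to $1$ shows that $x$ is not tame.

Any two vertices in the union of the supports of $x$ and $y$ lie in the support of one
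of $x$, $y$, $x+y$. Hence the maximal subspaces of tame vectors are the spans of the
maximal cliques of $\Gamma_2$, and also the spans of those of $\Lambda_2$.

\emph{Case (i).} We have a bijection between the maximal cliques of $\Gamma=\Gamma_2$
and those of $\Lambda_2$ which preserves the sizes of all intersections. By
inclusion--exclusion it is induced by a bijection of vertices, so we may identify the
underlying graphs of $\Gamma$ and $\Lambda_2$. For a finite $2$-group $P$ we then have
$\Hom(W_\Lambda,P)\subseteq\Hom(W_\Gamma,P)$, as sets of functions on the vertices.
Both sets have $|\Hom(G,P)|$ elements, so they are equal. Two non-adjacent vertices of
$\Gamma$ can be sent to the standard generators of an arbitrarily large dihedral
$2$-group, so they are non-adjacent in $\Lambda$. Thus $W_\Lambda$ maps onto
$W_\Gamma$, and Lemma~\ref{hopf} applies.

\emph{Case (ii).} Each $s\in V(\Gamma)$ spans an intersection of maximal tame
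subspaces, and such an intersection is spanned by a subset of $V(\Lambda)$. So the two
bases coincide. Write $C_s$ for the odd component of $\Omega$ corresponding to $s$.

Take distinct $s,t\in V(\Gamma)$. Let $n=m_{st}$ if they are adjacent, and let $n$ be
any positive even number otherwise. Define $\varphi\colon G\to D_n$ by sending $s,t$ to
the standard generators and the other vertices of $\Gamma$ to $1$. Comparing images in
$D_n^{\ab}$, we see that $\varphi$ sends the vertices of $C_s\cup C_t$ to reflections.
It sends the other vertices of $\Omega$ into $[D_n,D_n]$, hence to central rotations of
order at most $2$.

The map $\varphi$ is constant on $C_s$. Indeed, edges leaving $C_s$ have even labels, so
there is a homomorphism $\psi\colon G\to D_n$ equal to $\varphi$ on $C_s$ and trivial on
the other vertices of $\Omega$. As the bases coincide, $\psi$ sends every vertex of
$\Gamma$ except $s$ to a rotation of order at most $2$. So $\psi$ has abelian image, and
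is constant on $C_s$. The same holds for $C_t$.

Let $a$ and $b$ be these two values. The subgroup $\langle a,b\rangle$ has index at most
$2$ in $D_n$. It therefore contains $[D_n,D_n]$, hence the image of every vertex of
$\Omega$, and so equals $D_n$. Thus $ab$ has order $n$, and $n$ divides the label of every
edge from $C_s$ to $C_t$. If $s,t$ are not adjacent, there can be no such edge. So
collapsing each $C_s$ to $s$ defines an epimorphism $W_\Omega\to W_\Gamma$, and
Lemma~\ref{hopf} applies.
\end{proof}

\subsection{Odd Coxeter groups}
For a function $x$ on the vertices of a graph, let $c(x)$ be the number of components
left after deleting the edges on which $x$ is not constant.

\begin{lemma}\label{mean}
Fix $m\geq3$. Let $\Delta$ and $\Delta'$ be connected graphs with $n$ vertices on which
$c$ has the same mean, taken over all functions to a set of size $m$. If $\Delta$ is
complete or a cycle, or if $n\leq4$, then $\Delta\cong\Delta'$ or both are trees.
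\end{lemma}
\begin{proof}
Write the mean as $n-n/m+\delta$. For a tree, $\delta=1/m$. Adding an edge lowers
$\delta$ by the probability that its ends have the same value but are not already joined
by a path on which $x$ is constant. This probability is positive, so the complete graph
is the unique minimiser of $\delta$.

For a graph with just one cycle, of length $j\geq3$, we get
$\delta=1/m-(1/m-m^{1-j})=m^{1-j}$. Two non-adjacent vertices of such a graph are joined
by at most two paths, each of length at least $2$. So graphs with more than $n$ edges have
$\delta\leq m^{-2}-(1/m-2m^{-2})\leq0$. Thus $\delta$ recognises trees, and recognises
graphs with one cycle along with its length. When $n\leq4$, the only graphs with more than
$n$ edges are $K_4$ and $K_4$ minus an edge, and a graph with one cycle is determined by
$n$ and $j$. The lemma follows.
\end{proof}

We shall use the fact that the group of an odd tree depends only on its multiset of labels
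\cite[Example~5.1]{BMMN}.

\begin{prop}\label{odd}
Suppose $\Gamma$ is odd. Then $W_\Gamma$ is rigid if
\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ is a forest, or
\item $\Gamma$ has constant label $m$, and each component is complete, is a cycle, or has
at most four vertices.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L\geq3$ be odd, and let $G$ act on $\Z/L$ through a character
$\chi\colon G\to\{\pm1\}$. Put $A=Z^1(G,\Z/L)$. For $\Delta\in\{\Gamma,\Omega\}$, let
$\Delta_\chi$ be the subgraph induced on the vertices where $\chi=-1$. A cocycle vanishes on
all other vertices, and edges leaving $\Delta_\chi$ have even labels. So $A$ is the group of
\emph{colourings}, by which we mean functions
\[x\colon V(\Delta_\chi)\to\Z/L\quad\text{with}\quad m_{st}(x_s-x_t)=0
\text{ on every edge of }\Delta_\chi.\]
The constant colourings are the coboundaries. As with Fox colourings of knots, each $x$
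defines a homomorphism $G\to D_L$. Let $D_L$ act faithfully by reflections on a plane over
an $N$-field, where $L$ and all labels divide $N$. Lemma~\ref{count} shows that \emph{$c(x)$
is the same whether computed in $\Gamma_\chi$ or in $\Omega_\chi$}.

First take $L$ to be a prime dividing no label. Computing $|A|$ shows that $\Gamma_\chi$ and
$\Omega_\chi$ have equally many components. When $\Gamma_\chi=\Gamma$, this number is
$\dim G^{\ab}$, which is the number of odd components of $\Omega$. So the components of
$\Omega$ are its odd components. The characters for which $\Gamma_\chi$ has one component
therefore match the components $\Gamma_i$ of $\Gamma$ with the components $\Omega_i$ of
$\Omega$. From now on let $\chi$ be the character of one such pair, and let $L$ be a multiple
of every odd label of $\Gamma$ and $\Omega$.

\emph{Case (i).} For odd $n$, the group $D_n$ has the mod $2$ cohomology of $\Z/2$. By
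Mayer--Vietoris, collapsing each tree of $\Gamma$ to a vertex induces an isomorphism on mod
$2$ cohomology. The cohomology of a free product of copies of $\Z/2$ is inflated from its
abelianisation, so $G^{\ab}$ is adequate. The ends of every edge of $\Omega$ agree in
$G^{\ab}$, so $\Omega$ is an odd forest by Lemma~\ref{spin}.

For a tree with labels $m_e$, taking differences along edges identifies $A$ modulo constants
with $\bigoplus_e\Z/m_e$, and $c(x)-1$ is the number of non-zero coordinates. The summands are
thus the maximal non-trivial subgroups on which $c\leq2$. Hence $\Gamma_i$ and $\Omega_i$ have
the same multiset of labels, and $W_\Gamma\cong W_\Omega$.

\emph{Case (ii).} Let $\Gamma_i$ have $n$ vertices, and let $H\leq\Z/L$ have order $m$. The
colourings of $\Gamma_i$ are the sums of a constant and an $H$-valued function, so
$|A|=Lm^{n-1}$. Each edge of a spanning tree cuts that tree in two. Colouring one side by $0$
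and the other by a generator of $H$ gives a colouring $x$ of order $m$ modulo constants, with
$c(x)=2$. These colourings and the constants generate $A$.

On the connected graph $\Omega_i$, each such $x$ takes exactly two values, whose difference
generates $H$. Partition $V(\Omega_i)$ into the classes of vertices on which all colourings
agree. An edge between different classes separates the two values of some such $x$, so its
label is a multiple of $m$. It follows that each class spans a connected subgraph, since
otherwise its components could be coloured differently. It also follows that the colourings of
$\Omega_i$ are the sums of a constant and an $H$-valued function on the classes. So there are
$n$ classes.

Collapse each class to a vertex, discard loops and repeated edges, and label every edge $m$. We
obtain a connected graph $\Gamma_i'$ and an epimorphism $W_{\Omega_i}\to W_{\Gamma_i'}$. The
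collapse does not change $c$. Averaging $c$ over $A$ and applying Lemma~\ref{mean} gives
$W_{\Gamma_i'}\cong W_{\Gamma_i}$. Taking free products over $i$, we get an epimorphism
$W_\Omega\to W_\Gamma$, and Lemma~\ref{hopf} applies.
\end{proof}

\subsection{Virtually abelian Coxeter groups}
Amongst Coxeter groups we do not need the full strength of \cite{CHMV2}.

\begin{prop}\label{affine}
Virtually abelian Coxeter groups are rigid.
\end{prop}
\begin{proof}
If $W_\Gamma$ is virtually abelian, then so are $G$ and $W_\Omega$. Each of the two Coxeter
groups is then a product of a finite group $F$ and irreducible affine groups $T_i\rtimes P_i$,
where $T_i$ is a lattice and $P_i$ is a Weyl group \cite[Theorem~17.2.1]{Dav}. We recover the
factors from $G$.

Put $T=\prod\widehat{T_i}$ and $P=\prod P_i$, so that $G=F\times(T\rtimes P)$. A finite normal
subgroup of $T\rtimes P$ meets the torsion-free group $T$ trivially. It therefore centralises
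$T$, so lies in $T$ and is trivial. Thus $F$ is the largest finite normal subgroup of $G$. In
$G/F$, the subgroup $T$ is the union of the finite conjugacy classes. So $G$ determines the
action of $P$ on $T$, hence the reflections of $P$, and hence the irreducible factors $P_i$ with
their ranks.

An involution of $G/F$ lying over a reflection of $P_i$ has trivial coordinate in
$\widehat{T_j}$ for $j\neq i$. These involutions include the Coxeter generators of the $i$th
factor, so they topologically generate $\widehat{T_i}\rtimes P_i$. Finally, an irreducible
affine group is determined by the rank and order of its Weyl group, except for the types
$\widetilde{\mathtt B}_n$ and $\widetilde{\mathtt C}_n$ with $n\geq3$. Their abelianisations have
orders $4$ and $8$ respectively.
\end{proof}

\section{Simplicial reflection groups and groups of small rank}\label{sec:hyp}

\subsection{Input on Gromov-hyperbolic groups}
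A Gromov-hyperbolic Coxeter group $W$ is virtually compact special \cite{NR,CM,HW}. The
following results therefore apply to it.
\begin{enumerate}[label=(H\arabic*)]
\item $\widehat W$ contains no copy of $\widehat\Z^2$ \cite[Theorem~D]{WZ}.
\item The inclusion $W\to\widehat W$ induces a bijection on conjugacy classes of finite soluble
subgroups \cite[Corollary~D and Theorem~6.4]{BZ}. This is then an isomorphism of posets under
inclusion up to conjugacy.
\item For an involution $s\in W$, the centraliser $C_{\widehat W}(s)$ is the closure of $C_W(s)$
\cite[loc.\ cit.]{BZ}.
\end{enumerate}
A Coxeter group that is not Gromov-hyperbolic contains $\Z^2$ \cite{Mou}. This subgroup is a
virtual retract \cite[Proposition~1.5 and Corollary~1.6]{Min}, so its closure is $\widehat\Z^2$.
Hence, as observed in \cite{HMV}, if $W_\Gamma$ is Gromov-hyperbolic then so is $W_\Omega$. In that
case (H2) and (H3) hold for both.

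\subsection{Compact simplices}

\begin{thm}\label{simplex}
The reflection group of a compact hyperbolic simplex is rigid.
\end{thm}
\begin{proof}
Let $W_\Gamma$ be such a group, of rank $n$. By Proposition~\ref{affine} we may assume $n\geq3$, and
Lann\'er's classification gives $n\leq5$ \cite[Section~6.9]{Hum}. The Tits representation of
$W_\Gamma$ is faithful, orthogonal, absolutely irreducible, and defined over the integers of a number
field. Complete that field at a place over an odd prime $\ell$ dividing no label of $\Gamma$ or
$\Omega$. The representation then extends to an orthogonal representation of $G$ on an
$n$-dimensional space $U$, preserving a lattice. By (H2), finite soluble subgroups of $G$ act
faithfully on $U$. No involution of $G$ acts as a scalar, since $W_\Gamma$ has trivial centre.

\smallskip\noindent
\emph{Step 1: each vertex of $\Omega$ is conjugate in $G$ to a vertex of $\Gamma$.}
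Fix an odd component of $\Omega$, and let $\chi$ be the character equal to $-1$ on its vertices and
$1$ on the others. Choose $s\in V(\Gamma)$ with $\chi(s)=-1$. By (H2) we may replace $W_\Omega$ by a
conjugate containing $s$.

In the root system of $W_\Omega$, the involution $s$ negates only finitely many roots, and it is a
product of reflections in these roots \cite{Ric}. One of these reflections $t$ has $\chi(t)=-1$, so is
conjugate to the vertices of our odd component. It commutes with $s$. The group $C_{W_\Omega}(s)$
permutes the negated roots, so a finite index subgroup of it centralises $t$. By (H3) the same is true
of $C_G(s)$. Hence $t$ commutes with a finite index subgroup $K$ of $C_{W_\Gamma}(s)$.

The group $K$ acts cocompactly on the mirror of $s$, a copy of $\mathbb H^{n-2}$. If $n\geq4$, then $K$
is absolutely irreducible on the fixed hyperplane $U^s$, by Borel density. If $n=3$, then $K$ contains a
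translation, whose eigenlines in $U^s$ are the two isotropic lines. In both cases the orthogonal
involution $t$ acts as $\pm1$ on $U^s$. It also acts as $\pm1$ on the root line of $s$. So $t$ or $ts$
acts as a scalar. Since $(ts)^2=1$, we conclude that $t=s$.

\smallskip\noindent
\emph{Step 2: $\Omega$ has $n$ vertices.}
Let $M$ be the reduction of the lattice modulo the maximal ideal. The vertices of both graphs act on $M$
as reflections. Adjacent vertices act differently, since they do so on $U$ and the kernel of reduction is
a pro-$\ell$ group. By Lemma~\ref{count}, $|V(\Omega)|=\dim Z^1(G,M)=n$.

The roots in $U$ of the vertices of $\Omega$ span an invariant subspace, so they form a basis. Define the
\emph{rank} of a finite subgroup $H\leq G$ to be the codimension of $U^H$. Then, for both graphs, a finite
special subgroup on $j$ vertices has rank $j$.

\smallskip\noindent
\emph{Step 3: $W_\Omega$ is also the group of a compact hyperbolic simplex.}
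Let $\mathcal P$ be the poset of conjugacy classes of finite soluble subgroups of $G$ of rank $n-1$. For
$\Delta\in\{\Gamma,\Omega\}$, call a finite special subgroup of $W_\Delta$ on $n-1$ vertices a \emph{corner
group}. We claim that the corner groups correspond bijectively to the connected components of $\mathcal P$.

Every finite subgroup of the infinite group $W_\Delta$ is conjugate into a finite special subgroup, so one
of rank $n-1$ is conjugate into a corner group. That corner group is unique: distinct corner groups are not
conjugate \cite[Theorem~1.9]{BMMN}, and two distinct conjugates of corner groups meet in a parabolic
subgroup of smaller rank \cite[Lemma~5.3.6]{Dav}. By (H2) we obtain a map from $\mathcal P$ to the set of
corner groups, constant on components. It remains to see that the fibre over each corner group $F$ is
non-empty and connected. As $F$ has at most four vertices, there are three cases.
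\begin{enumerate}[label=(\alph*)]
\item $F$ is soluble. Then it is the greatest element of its fibre.
\item $F$ has type $\mathtt H_3$, $\mathtt A_1\times\mathtt H_3$, or $\mathtt H_4$. Its longest element $z$
is central, and acts as $-1$ on the span of its roots, by Schur's lemma applied to each irreducible factor.
So $\langle z\rangle$ lies in the fibre, and is joined to any other member $H\leq F$ through
$\langle H,z\rangle$.
\item $F$ has type $\mathtt A_4$. It acts on the span of its roots by the standard representation of
$\mathrm{Sym}(5)$. The subgroups of rank $4$ are the transitive ones, so the class of subgroups of order $5$
is the least element of the fibre.
\end{enumerate}
This proves the claim. Since $\Gamma$ has $n$ corner groups, so does $\Omega$. Thus every proper special
subgroup of $W_\Omega$ is finite. An infinite Coxeter group with this property is the group of a compact
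Euclidean or hyperbolic simplex \cite[Section~6.9]{Dav}, and Gromov-hyperbolicity excludes the first case.

\smallskip\noindent
\emph{Step 4: the simplices agree.}
Only in case (a) does the component have a greatest element generated by reflections of $U$. Indeed, in case
(b) a greatest element would contain a conjugate of $\langle S,z\rangle$ for every Sylow subgroup $S$ of $F$.
It would then have order $|F|$, although $F$ is insoluble. In case (c), no proper transitive subgroup is
generated by transpositions.

So $\Gamma$ and $\Omega$ have the same multiset of orders of soluble corner groups. For $n=3$ these orders
are twice the three labels. For $n=4,5$, deleting one vertex at a time from each of Lann\'er's diagrams gives
Table~\ref{tab}, whose entries are distinct. Hence $\Gamma\cong\Omega$.
\end{proof}

\begin{table}[ht]
\begin{tabular}{ll@{\qquad\qquad}ll}
\toprule
Rank $4$&Orders&Rank $5$&Orders\\
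\midrule
$[3,5,3]$&$12,12$&$[5,3,3,3]$&$48,60$\\
$[5,3,4]$&$16,20,48$&$[5,3,3,4]$&$80,96,384$\\
$[5,3,5]$&$20,20$&$[5,3,3,5]$&$100$\\
$[5,3^{1,1}]$&$8,24$&$[5,3,3^{1,1}]$&$40,48,192$\\
$(4,3,3,3)$&$24,24,48,48$&$(4,3,3,3,3)$&$384,384,1152$\\
$(4,3,4,3)$&$48,48,48,48$&&\\
$(5,3,3,3)$&$24,24$&&\\
$(5,3,4,3)$&$48,48$&&\\
$(5,3,5,3)$&none&&\\
\bottomrule
\end{tabular}
\medskip
\caption{Orders of the soluble corner groups. Square brackets denote linear Coxeter--Dynkin diagrams,
$3^{1,1}$ denotes a terminal fork, and round brackets denote cycles.}
\label{tab}
\end{table}

\subsection{Rank at most three}

\begin{prop}\label{three}
Coxeter groups of rank at most $3$ are rigid.
\end{prop}
\begin{proof}
If $\Gamma$ is complete or has at most two vertices, use Proposition~\ref{affine} or Theorem~\ref{simplex}.
If it has no edges, use Proposition~\ref{even}. Otherwise $W_\Gamma=A*_CB$, where $A$ and $B$ are the two
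maximal finite special subgroups and $|C|\leq2$. This group is virtually free, so Gromov-hyperbolic.

By (H2), the finite soluble subgroups of $W_\Omega$ are cyclic or dihedral. An insoluble finite Coxeter group
has a special subgroup of type $\mathtt A_3$ or $\mathtt H_3$, and so contains $\mathrm{Alt}(4)$. Hence all
finite subgroups of $W_\Omega$ are soluble. Conjugacy classes of maximal finite subgroups correspond to maximal
finite special subgroups \cite[Theorem~1.9]{BMMN}. So $W_\Omega$ has exactly two of the latter, say $A'$ and
$B'$, and they are conjugate in $G$ to $A$ and $B$. Every vertex and edge of $\Omega$ lies in one of them, so
$W_\Omega=A'*_{C'}B'$.

A subgroup of $W_\Gamma$ conjugate into both $A$ and $B$ fixes an edge of the Bass--Serre tree. So the class of
$C$ is the greatest lower bound of those of $A$ and $B$, and likewise for $C'$. By (H2), $C'$ is conjugate to
$C$ in $G$. If they are trivial we are done. Otherwise $A$ and $B$ are dihedral, and the sign character of
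$W_\Gamma$ is non-trivial on $C'$. The conjugations $A'\to A$ and $B'\to B$ therefore take the generator of $C'$
to reflections. The automorphisms of a dihedral group are transitive on its reflections, so the two amalgams are
isomorphic.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Items (2a)--(2e) are special cases of Theorem~\ref{thmB}. Items (1b), (1c), (1d), and (1g) are
Theorem~\ref{simplex} and Propositions~\ref{affine}, \ref{odd}(i), and~\ref{three}. In (1e) the graph $\Gamma_2$
has no edges, so Proposition~\ref{even}(ii) applies. In (1f) and (1h) the label is $2$, a multiple of $4$, or
odd, and we use Proposition~\ref{even}(i), \ref{even}(ii), or~\ref{odd}(ii) accordingly.

In (1a) the graph is a cycle with constant label. Triangles fall under (1g), and odd labels under
Proposition~\ref{odd}(ii). For a longer cycle with even label, $\Gamma_2$ has no edges or is the whole cycle. In
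either case each vertex is an intersection of maximal cliques, so Proposition~\ref{even}(ii) applies.
\end{proof}

\end{document}
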